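\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\TN}{TN}
\DeclareMathOperator{\TP}{TP}

\begin{document}

\title{J{\o}rgensen sets and powers of totally positive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
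Damase--Khare [2024] showed that the entrywise transforms of tuples of totally positive kernels are products of powers, and found the exponents that work for all tuples at once. We solve the inverse problem: which sets of exponents can work for a single tuple? For positive semidefinite kernels, and for totally nonnegative Hankel matrices, the Schur product theorem forces this set to be a closed additive monoid. We prove that there is no other constraint: every closed submonoid of $[0,\infty)^p$ occurs, for every $p$. In one variable, this characterizes the J{\o}rgensen sets of probability measures, and the sets of bandwidths at which the Gaussian kernel of a metric space is positive semidefinite. We deduce a version of the theorem of FitzGerald--Micchelli--Pinkus [\textit{Linear Algebra Appl.}\ 1995] for each such monoid. We also classify the sets of totally nonnegative powers of a single unstructured matrix, finite or infinite; here every closed set occurs from order $4$ onwards. The proofs use truncated power series, a majority vote, lacunary products, and an explicit family of $4 \times 4$ matrices.
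\end{abstract}

\maketitle

\section{Introduction and main results}

A real symmetric kernel on a set is \textit{positive semidefinite} if all of its finite principal submatrices are. A matrix, finite or infinite, is \textit{totally nonnegative of order $k$}, written $\TN^{(k)}$, if its minors of size at most $k$ are nonnegative. It is \textit{totally nonnegative} ($\TN = \TN^{(\infty)}$) if all of its minors are nonnegative, and \textit{totally positive} ($\TP$) if all are positive. We refer to \cite{BCR,Pinkus} for the role of these notions in analysis, probability and matrix theory.

The entrywise maps that preserve such a property for \textit{every} kernel are by now well understood. FitzGerald and Horn \cite{FH} showed that the powers preserving positive semidefiniteness of $n \times n$ matrices with positive entries ($n \geq 2$) form the set $\Z_{\geq 0} \cup [n-2,\infty)$, and Bouthat and Guillot \cite{BG} recently passed from powers to general functions. For total positivity, powers were treated by Fallat--Johnson--Sokal \cite{FJS}, general functions by Belton--Guillot--Khare--Putinar \cite{BGKP}, and functions of several kernels by Damase--Khare \cite{DK}.

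Much less is known about the set of powers that work for \textit{one} kernel. This set has been studied under several names.
\begin{itemize}
\item For the kernel $\det(x+y)^{-1}$ on real positive definite $r \times r$ matrices, it is the \textit{Gindikin} or \textit{Wallach set} $\{0, \frac12, \dots, \frac{r-1}{2}\} \cup (\frac{r-1}{2},\infty)$; see \cite{Gindikin,Wallach}. Scott and Sokal \cite{SS} studied the same set for other polynomials.

\item Let $\mu$ be a probability measure on $\R$ whose Laplace transform $L$ is finite on an open interval. The \textit{J{\o}rgensen set} of $\mu$ consists of the $t>0$ for which $L^t$ is, on that interval, the Laplace transform of a positive measure.\footnote{The choice of interval is immaterial, because the Laplace transform of a positive measure is singular at the finite endpoints of its interval of convergence.} It is the index set of the exponential dispersion model of $\mu$ \cite{Jorgensen}. Letac, Malouche and Maurer \cite{LMM} showed that the convolution of a Bernoulli law and a negative binomial law gives a finite union of intervals.

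\item On a metric space, the Gaussian kernel $e^{-td^2}$ is positive semidefinite for all $t>0$ precisely when the space embeds isometrically in a Hilbert space \cite{Schoenberg}. For other spaces, the good $t$ can form a Wallach set \cite{Sra}, or there may be none \cite{DMO}.

\item For the matrix $(1+x_ix_j)_{i,j=1}^n$ with distinct $x_i>0$, Jain \cite{Jain} showed that the set is exactly $\Z_{\geq 0} \cup [n-2,\infty)$. The set of $\TN$ powers of a given matrix is considered in \cite{FJ,FJS}, where its possible shape is left open.
\end{itemize}

In the positive semidefinite examples, the set is closed, and it is closed under addition by the Schur product theorem. To our knowledge, it was not known in any of these settings whether there are further constraints. We settle this, and as in \cite{DK} we do so for tuples of kernels.

\begin{definition}
Fix an integer $p \geq 1$.
\begin{enumerate}
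\item Given a tuple $\bK = (K_1,\dots,K_p)$ of functions from a common domain to $(0,\infty)$, and $\alpha \in \R^p$, the \textit{mixed power} $\bK^\alpha$ is the pointwise product $K_1^{\alpha_1} \cdots K_p^{\alpha_p}$. The same notation is used for power series with constant term $1$.
\item A \textit{closed monoid} is a closed set $S \subseteq [0,\infty)^p$ such that $0 \in S$ and $S+S \subseteq S$.
\end{enumerate}
\end{definition}

\begin{question}\label{Qmain}
Which sets have the form $\{ \alpha \in [0,\infty)^p : \bK^\alpha \text{ is positive semidefinite} \}$? Which sets arise if one asks instead for total nonnegativity of Hankel matrices? In particular, which subsets of $(0,\infty)$ are J{\o}rgensen sets?
\end{question}

\begin{theorem}[Exponent sets]\label{Tmain}
Fix $p \geq 1$. The following are equivalent for a set $S \subseteq [0,\infty)^p$, where $\alpha$ ranges over $[0,\infty)^p$.
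\begin{enumerate}
\item $S$ is a closed monoid.
\item $S = \{ \alpha : \bK^\alpha \text{ is positive semidefinite} \}$ for some symmetric kernels $K_j : X \times X \to (0,\infty)$.
\item $S = \{ \alpha : \bK^\alpha \text{ is } \TN \}$ for some infinite Hankel matrices $K_j$ with positive entries.
\item $S = \{ \alpha : \mathbf{f}^\alpha \text{ has nonnegative coefficients} \}$ for some convergent real power series $f_j$ in one variable, with $f_j(0)=1$.
\item $S = \{ \alpha : \boldsymbol{\varphi}^\alpha(x-y) \text{ is positive semidefinite on } \R \}$ for some continuous, even, $2\pi$-periodic functions $\varphi_j : \R \to (0,\infty)$.
\end{enumerate}
Moreover, the matrices in $(3)$ can be chosen so that $\bK^\alpha$ is $\TP$ for all $\alpha \in S \setminus \{0\}$, and is not positive semidefinite for any $\alpha \in \R^p \setminus S$.
\end{theorem}

\begin{corollary}\label{Cjorgensen}
Let $\Lambda \subseteq (0,\infty)$.
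\begin{enumerate}
\item $\Lambda$ is a J{\o}rgensen set if and only if $1 \in \Lambda$ and $\Lambda \cup \{0\}$ is a closed monoid. The measure can be taken to live on $\Z_{\geq 0}$.
\item $\Lambda = \{ t>0 : e^{-td^2} \text{ is positive semidefinite} \}$ for some metric $d$ if and only if $\Lambda \cup \{0\}$ is a closed monoid. The metric can be taken to be a rotation-invariant metric on the circle.
\end{enumerate}
\end{corollary}

For instance, the positive elements of $\Z_{\geq 0} + \sqrt{2}\,\Z_{\geq 0}$ form a J{\o}rgensen set. So does $C \cup [2,\infty)$, for every Cantor set $C \subset [1,2]$ containing $1$.

\subsection{Transforms of tuples with prescribed powers}

Question~\ref{Qmain} is related to a problem about transforms, in the sense of \cite{DK}: if $\bK^s$ is positive for all $s \in S$, which other functions of $\bK$ must be positive? The method of \cite{DK} has two stages. First, small and rank-one test kernels reduce an arbitrary transform to a mixed power. Then special test kernels, such as the Hankel kernel $1+u^{x+y}$, eliminate the unwanted exponents. For Theorem~\ref{Ttransform} below, we follow the same plan. The difficulty lies in the second stage: the known test kernels only see sets such as $\Z_{\geq 0} \cup [n-2,\infty)$, so new ones must be produced for each $S$. Once this is done, the first stage gives the complete answer.

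\begin{theorem}[Transforms]\label{Ttransform}
Let $T \subseteq [0,\infty)^p$, and let $S$ be the smallest closed monoid containing $T$. The following are equivalent for an arbitrary function $F : (0,\infty)^p \to \R$.
\begin{enumerate}
\item For every $n \geq 1$ and every tuple $\bK$ of symmetric $n \times n$ matrices with positive entries, if $\bK^s$ is positive semidefinite for all $s \in T$, then so is $F \circ \bK$.
\item There is a positive Borel measure $m$ on $S$ such that $F(\bt) = \int_S \bt^\alpha \, dm(\alpha)$ for all $\bt \in (0,\infty)^p$.
\end{enumerate}
\end{theorem}

When $T$ is the standard basis, $S = \Z_{\geq 0}^p$. This case is Vasudeva's theorem \cite{Vasudeva} for $p=1$, and the positive-orthant form of the theorem of FitzGerald--Micchelli--Pinkus \cite{FMP} in general.

\subsection{Powers of unstructured matrices}

Without the Hankel structure, entrywise products of $\TN$ matrices need not be $\TN$, so even the monoid property may fail. For a matrix $A$ with nonnegative entries and $2 \leq k \leq \infty$, let
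\[
P_k(A) := \{ t>0 : \text{the entrywise power } A^{\circ t} \text{ is } \TN^{(k)} \}.
\]
As in \cite{BGKP,DK}, the answer changes at orders $3$ and $4$, and is stable thereafter.

\begin{theorem}[Unstructured $\TN$ case]\label{Tgeneral}
Below, ``closed'' means closed in $(0,\infty)$.
\begin{enumerate}
\item The sets $P_2(A)$ are $\emptyset$ and $(0,\infty)$.
\item The sets $P_3(A)$ are $\emptyset$, $(0,\infty)$, and the half-lines $[u,\infty)$ with $u>0$.
\item Let $4 \leq k \leq \infty$. The sets $P_k(A)$ for finite $A$ are precisely $\emptyset$ and the unbounded closed sets with finitely many connected components. If $A$ may be infinite, they are precisely the closed sets.
\end{enumerate}
\end{theorem}

\begin{remark}
The matrices in Theorem~\ref{Tmain}(3) are infinite. By compactness, for each compact set $C$ disjoint from $S$, some finite section is $\TP$ at all exponents in $S \setminus \{0\}$ and is not $\TN$ at any exponent in $C$. We do not determine the exact exponent sets of finite Hankel matrices, nor those of matrices of a prescribed size.
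\end{remark}

Section~\ref{Stests} contains the main new argument. The three sections after it prove Theorems~\ref{Tmain}, \ref{Ttransform} and~\ref{Tgeneral}, in that order.

\section{Truncated test series}\label{Stests}

In this section and the next, fix a closed monoid $S \subseteq [0,\infty)^p$, and write $|\alpha| := \sum_j |\alpha_j|$. We first solve a finite version of the problem, in which questions of convergence do not arise.

For a finite set $V$, let
\[
\mathcal{A}_V := \R[z_i : i \in V] / (z_i^2 : i \in V).
\]
The monomials $z^J = \prod_{i \in J} z_i$ with $J \subseteq V$ form a basis, and $f[J]$ denotes the coefficient of $z^J$ in $f$. We write $f \geq 0$ (respectively, $f>0$) if all coefficients are nonnegative (respectively, positive). Products of nonnegative elements are nonnegative. If $V,W$ are disjoint, $f \in \mathcal{A}_V$ and $g \in \mathcal{A}_W$, then in $\mathcal{A}_{V \sqcup W}$ we have
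\begin{equation}\label{Efactor}
(fg)[J \sqcup J'] = f[J] \, g[J'], \qquad J \subseteq V, \ J' \subseteq W.
\end{equation}

\begin{definition}
A \textit{test} on $V$ is a tuple $h = (h_1,\dots,h_p)$ of elements of $\mathcal{A}_V$ with constant term zero. For $\beta \in \R^p$, set
\[
E_h(\beta) := \exp(\beta \cdot h) = \exp(\beta_1h_1 + \cdots + \beta_ph_p) \in \mathcal{A}_V.
\]
The test is \textit{admissible} if $E_h(s) \geq 0$ for all $s \in S$. Finally, let
\[
S^* := \{ \beta \in \R^p : E_h(\beta) \geq 0 \text{ for every admissible test } h \text{, on every finite set } V \}.
\]
\end{definition}

Thus $S^*$ consists of the exponents whose positivity is forced by that of the exponents in $S$. The coefficients of $E_h(\beta)$ are polynomials in $\beta$, so $S^*$ is a closed set containing $S$. The test in one variable $z$ with $h_j=z$ and all other components zero is admissible, so $S^* \subseteq [0,\infty)^p$. Also, a sum of admissible tests on disjoint sets is admissible.

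\begin{theorem}\label{Tseparate}
$S^* = S$.
\end{theorem}

To exclude an exponent $\alpha \notin S$, we will combine tests that exclude the smaller exponents $\alpha-s$ for nonzero $s \in S$. The following notion organizes this.

\begin{definition}
A \textit{detector} consists of an admissible test $h$ on a set $V$, elements $\phi, v \in \mathcal{A}_V$ with $v>0$ and $0 \leq \phi \leq v$, and a subset $I \subseteq V$. For $\beta \in S^*$ and $J \subseteq V$, let
\[
\pi_J(\beta) := \frac{(E_h(\beta)\phi)[J]}{(E_h(\beta)v)[J]} \in [0,1].
\]
(The denominator is at least $v[J]>0$, as $E_h(\beta) \geq 0$ has constant term $1$.) Given $\alpha \in S^*$, a subset $U \subseteq S$ is \textit{distinguishable from $\alpha$} if for every $\eta>0$ there is a detector such that
\begin{equation}\label{Edetect}
\pi_I(\alpha) \geq 1-\eta, \qquad \pi_J(s) \leq \eta \quad \forall s \in U, \ J \subseteq V.
\end{equation}
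\end{definition}

The first part of the next lemma is the familiar reduction of error by majority vote.

\begin{lemma}\label{Ldetect}
Fix $\alpha \in S^*$.
\begin{enumerate}
\item Let $U \subseteq S$. Suppose there are a detector and a number $c<\pi_I(\alpha)$ such that $\pi_J(s) \leq c$ for all $s \in U$ and all $J$. Then $U$ is distinguishable from $\alpha$.
\item A finite union of sets distinguishable from $\alpha$ is distinguishable from $\alpha$.
\item The set $\{ s \in S : |s| \geq |\alpha|+1 \}$ is distinguishable from $\alpha$.
\item If $s_0 \in S$ and $\alpha - s_0 \notin S^*$, then some neighborhood of $s_0$ in $S$ is distinguishable from $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $c = \theta-\kappa$ and $\pi_I(\alpha) = \theta+\kappa$, with $\kappa>0$. Take $M$ copies $(h^{(i)}, \phi_i, v_i, I_i)$ of the detector, on disjoint sets of variables. Define $h' := \sum_i h^{(i)}$, $v' := \prod_i v_i$, $I' := \bigsqcup_i I_i$, and
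\[
\phi' := \sum_{\substack{B \subseteq \{1,\dots,M\} \\ |B| \geq \theta M}} \ \prod_{i \in B} \phi_i \prod_{i \notin B} (v_i - \phi_i).
\]
The summand is nonnegative for every $B$, and its sum over all $B$ is $v'$. Hence $0 \leq \phi' \leq v'$, and we have a new detector.

By~\eqref{Efactor}, its ratio $\pi'_{J_1 \sqcup \cdots \sqcup J_M}(\beta)$ is the probability of at least $\theta M$ successes in $M$ independent trials, with success probabilities $\pi_{J_1}(\beta), \dots, \pi_{J_M}(\beta)$. The number of successes has variance at most $M/4$. Its mean is at most $(\theta-\kappa)M$ for $\beta \in U$, and equals $(\theta+\kappa)M$ for $\beta = \alpha$ at the set $I'$. Chebyshev's inequality now gives~\eqref{Edetect} with $\eta = 1/(4M\kappa^2)$, and $M$ is arbitrary.

(2) Take detectors satisfying~\eqref{Edetect} for two sets $U_1,U_2$, on disjoint sets of variables. Add the tests, multiply the elements $\phi$, multiply the elements $v$, and take the union of the sets $I$. By~\eqref{Efactor}, the ratios $\pi$ multiply. As all ratios lie in $[0,1]$, we obtain~\eqref{Edetect} for $U_1 \cup U_2$, with $2\eta$ in place of $\eta$.

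(3) Let $V = I = \{1\}$, $h_j = z_1$ for all $j$, $\phi = z_1$, and $v = 1+z_1$. Then $\pi_\emptyset = 0$ and $\pi_I(\beta) = 1/(1+|\beta|)$. Now apply~(1) with $c = 1/(2+|\alpha|)$.

(4) Choose an admissible test $h$ and a set $I$ with $E_h(\alpha-s_0)[I]<0$. Let $u := \sum_J z^J$ and $g := E_h(-s_0) + \epsilon u$, with $\epsilon>0$. Then
\[
E_h(s_0) g = 1 + \epsilon E_h(s_0) u > 0, \qquad E_h(\alpha) g = E_h(\alpha-s_0) + \epsilon E_h(\alpha) u.
\]
Fix $\epsilon$ so small that $(E_h(\alpha)g)[I]<0$. By continuity, $E_h(s)g>0$ for all $s$ in a neighborhood $U$ of $s_0$ in $S$. Let $v$ be a positive multiple of $u$ with $-v \leq g \leq v$, and put $\phi := (v-g)/2$. This is a detector, and
\[
\pi_J(\beta) = \frac12 - \frac{(E_h(\beta)g)[J]}{2(E_h(\beta)v)[J]}.
\]
Thus (1) applies with $c = 1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tseparate}]
Suppose for contradiction that $\alpha_0 \in S^* \setminus S$.\medskip

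\noindent \textbf{Step 1:} \textit{A minimal counterexample.}
The set $\{ s \in S : \alpha_0 - s \in S^* \}$ contains $0$, and it is compact because $S$ and $S^*$ are closed subsets of $[0,\infty)^p$. Choose $s_1$ in this set with $|s_1|$ maximal, and put $\alpha := \alpha_0 - s_1 \in S^*$. Since $S+S \subseteq S$, we have
\begin{equation}\label{Eminimal}
\alpha \notin S, \qquad \alpha - s \notin S^* \quad \forall s \in S \setminus \{0\}.
\end{equation}

\noindent \textbf{Step 2:} \textit{The small elements of $S$.}
Choose $\delta>0$ such that $p\delta$ is less than the $\ell^1$-distance from $\alpha$ to $S$. Let $\mathcal{C}$ be the convex cone generated by $\{ s \in S : |s|<\delta \}$. By Carath\'eodory's theorem, each point of $\mathcal{C}$ is a nonnegative combination of at most $p$ generators. Rounding the coefficients down to integers gives a point of $S$ within distance $p\delta$. Therefore $\alpha \notin \overline{\mathcal{C}}$, and there is a linear functional $\ell(\beta) = \sum_j \ell_j \beta_j$ such that
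\begin{equation}\label{Eell}
\ell(\alpha) = 2|\alpha| > 0, \qquad \ell(s) \leq 0 \quad \text{for all } s \in S \text{ with } |s|<\delta.
\end{equation}

\noindent \textbf{Step 3:} \textit{The remaining elements of $S$.}
By~\eqref{Eminimal} and Lemma~\ref{Ldetect}(4), the compact set $\{ s \in S : \delta \leq |s| \leq |\alpha|+1 \}$ is covered by finitely many sets distinguishable from $\alpha$. By parts (2) and (3) of that lemma, $U := \{ s \in S : |s| \geq \delta \}$ is distinguishable from $\alpha$. Fix $\eta \in (0,\frac12)$ with $\eta \max_j |\ell_j| \leq 1$, and take a detector $(h,\phi,v,I)$ satisfying~\eqref{Edetect} for this $U$ and $\eta$.\medskip

\noindent \textbf{Step 4:} \textit{A test that excludes $\alpha$.}
Adjoin one more variable $w$, with $w^2=0$, and define the test
\[
h'_j := h_j + w (v - \ell_j \phi), \qquad 1 \leq j \leq p.
\]
For $\beta \in S^*$ we have
\[
E_{h'}(\beta) = E_h(\beta) + w E_h(\beta) \big( |\beta| v - \ell(\beta) \phi \big).
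\]
The first summand is nonnegative, and the coefficient of $wz^J$ is a positive multiple of
\[
|\beta| - \ell(\beta) \pi_J(\beta).
\]
Let $\beta = s \in S$. If $|s|<\delta$, this quantity is nonnegative by~\eqref{Eell}. If $|s| \geq \delta$, it is nonnegative because $|\ell(s)| \pi_J(s) \leq \eta |\ell(s)| \leq |s|$. Hence $h'$ is admissible. But for $\beta = \alpha$ and $J=I$, the quantity is at most $|\alpha| (1 - 2(1-\eta)) < 0$. This contradicts $\alpha \in S^*$.
\end{proof}

\section{Exponent sets of Hankel and Toeplitz kernels}

We now prove Theorem~\ref{Tmain}. Two obstacles remain: a test says nothing about the monomials that were truncated, and infinitely many tests must be merged into one. We treat these in turn. As above, $f \geq 0$ means that all coefficients of the power series $f$ are nonnegative.

The next result compensates for negative coefficients inside an exponential by adding large positive ones, a device that goes back to L\'evy \cite{Levy}.

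\begin{proposition}\label{Pcomplete}
For each $\alpha \in \R^p \setminus S$, there is a tuple $G = (G_1,\dots,G_p)$ of real power series in one variable, with constant term zero and positive radius of convergence, such that $e^{s \cdot G} \geq 0$ for all $s \in S$, while $e^{\alpha \cdot G}$ has a negative coefficient.
\end{proposition}

\begin{proof}
By Theorem~\ref{Tseparate}, there is an admissible test $h$ with $E_h(\alpha)[I]<0$ for some $I$. Setting the variables outside $I$ to zero, we may assume that $V = I = \{1,\dots,d\}$. For $s \in S$, the coefficient of $z_i$ in $s \cdot h$ equals $E_h(s)[\{i\}] \geq 0$.

Add $\epsilon (z_1 + \cdots + z_d)$ to every $h_j$. For small $\epsilon>0$ the test remains admissible, $E_h(\alpha)[I]$ remains negative, and the coefficient of each $z_i$ in $s \cdot h$ becomes at least $\epsilon|s|$ for $s \in S$.

From now on, regard the $h_j$ as multiaffine polynomials in $\R[[z_1,\dots,z_d]]$. Let $C \geq \epsilon$ bound their coefficients in absolute value. For $R \geq 1$, put
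\[
N_R := \sum_{m \in \Z_{\geq 0}^d \setminus \{0,1\}^d} R^{|m|} z^m .
\]

\noindent \textbf{Step 1:} \textit{For each $T>0$ there is $R \geq 1$ with the following property. Let $Q$ be multiaffine, with $Q(0)=0$ and coefficients in $[-C,C]$. If $0 \leq t \leq T$ and the coefficients of the squarefree monomials in $e^{tQ}$ are nonnegative, then $e^{t(Q+N_R)} \geq 0$.}

Let $f \geq 0$ be the multiaffine part of $e^{tQ}$. Its nonconstant coefficients are polynomials in $t$ and in the coefficients of $Q$, and they are divisible by $t$. So they are at most $C't$, where $C'$ depends only on $d,C,T$. Hence there is $R \geq 1$, depending only on $d,C,T$, such that $|f-1| \leq \frac12 \min(1,t)$ on the closed complex polydisc of radius $1/R$.

On this polydisc, $|\log f| \leq 2|f-1| \leq t$. By Cauchy's estimates, the coefficient of $z^m$ in $\log f$ is at most $tR^{|m|}$ in absolute value. Moreover, $f \equiv e^{tQ}$ modulo the ideal $(z_1^2,\dots,z_d^2)$, so $\log f \equiv tQ$ modulo this ideal. Together, these facts show that $t(Q+N_R) - \log f \geq 0$. Therefore
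\[
e^{t(Q+N_R)} = f \cdot \exp \big( t(Q+N_R) - \log f \big) \geq 0.
\]

\noindent \textbf{Step 2:} \textit{One value of $R$ serves all of $S$.}

Let $Q_0 := \epsilon \sum_i z_i - C \sum_{|J| \geq 2} z^J$. The coefficient of $z^J$ in $e^{tQ_0}$ is a polynomial in $t$ with leading term $(\epsilon t)^{|J|}$. So there is $T_0>0$ such that these coefficients are all nonnegative for $t \geq T_0$. Choose $R$ as in Step~1 for $T = 2T_0$. Then $e^{t(Q_0+N_R)} \geq 0$ for $t \in [T_0,2T_0]$, and by taking products, for all $t \geq T_0$.

Now let $s \in S \setminus \{0\}$, and put $t := |s|$ and $Q := (s \cdot h)/t$. The coefficients of $Q$ lie in $[-C,C]$, and $Q - Q_0 \geq 0$. If $t \leq 2T_0$, then $e^{t(Q+N_R)} \geq 0$ by Step~1 and admissibility. Otherwise,
\[
e^{t(Q+N_R)} = e^{t(Q-Q_0)} \, e^{t(Q_0+N_R)} \geq 0.
\]
Thus the series $\widetilde{h}_j := h_j + N_R$, which converge near the origin, satisfy $e^{s \cdot \widetilde{h}} \geq 0$ for all $s \in S$. The coefficient of $z_1 \cdots z_d$ in $e^{\alpha \cdot \widetilde{h}}$ is still $E_h(\alpha)[I]<0$.\medskip

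\noindent \textbf{Step 3:} \textit{Passing to one variable.}

We use a Kronecker substitution. Let $B := d \, 2^d$ and $m_i := B + 2^{i-1}$, and set
\[
G_j(z) := \widetilde{h}_j(z^{m_1},\dots,z^{m_d}).
\]
Clearly $e^{s \cdot G} \geq 0$ for $s \in S$. The negative coefficient survives provided that $\sum_i n_im_i = \sum_i m_i$ has no solution in nonnegative integers other than $n_1 = \cdots = n_d = 1$.

The size of $B$ forces $\sum_i n_i = d$, and hence $\sum_i n_i 2^{i-1} = 2^d-1$. If some $n_i \geq 2$, then repeatedly merging equal powers of $2$ would give a binary expansion of $2^d-1$ with fewer than $d$ ones. This is impossible, so all $n_i=1$.
\end{proof}

We next merge these series by placing them at widely separated frequencies, as in a Riesz product. The resulting examples are small perturbations of the Poisson generating function.

\begin{proposition}\label{Pmerge}
Given $\delta>0$, there are real power series $H_j(z) = z + \sum_{n \geq 2} a_{j,n} z^n$, for $1 \leq j \leq p$, with $\sum_{n \geq 2} n^4 |a_{j,n}| \leq \delta$, such that $f_\alpha := e^{\alpha \cdot H}$ has the following properties.
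\begin{enumerate}
\item If $\alpha \in S \setminus \{0\}$, then all Taylor coefficients of $f_\alpha$ are positive.
\item If $\alpha \in \R^p \setminus S$, then $f_\alpha$ has a negative Taylor coefficient, and $|f_\alpha(e^{i\theta})|^2$ has a negative Fourier coefficient.
\end{enumerate}
\end{proposition}

\begin{proof}
The negative coefficient in Proposition~\ref{Pcomplete} remains negative for nearby exponents. By the Lindel\"of property, $\R^p \setminus S$ is therefore a union of compact sets $C_1,C_2,\dots$ with the following property. For each $k$ there are a tuple $G^{(k)}$ as in that proposition and an integer $n_k \geq 1$, such that the coefficient of $z^{n_k}$ in $e^{\alpha \cdot G^{(k)}}$ is negative for all $\alpha \in C_k$.

Let $H^{[0]} := (z,\dots,z)$. We choose integers $M_k \geq 2$ and reals $\eta_k>0$ inductively, setting
\[
H^{[k]}(z) := H^{[k-1]}(z) + G^{(k)} \big( M_k^{-5} z^{M_k} \big),
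\]
so that the following hold.
\begin{enumerate}
\item[(a)] Each component of the new summand is holomorphic near the closed unit disc, and its Taylor coefficients $a_n$ satisfy $\sum_n n^4 |a_n| \leq 2^{-k}\delta$.
\item[(b)] For all $l \leq k$ and $\alpha \in C_l$, the Taylor coefficient of $e^{\alpha \cdot H^{[k]}}$ and the Fourier coefficient of $|e^{\alpha \cdot H^{[k]}}|^2$ of index $n_lM_l$ are both less than $-\eta_l$.
\end{enumerate}

Fix $k$, and write $M = M_k$, $n = n_k$ and $\epsilon = M^{-5}$. As $M \to \infty$, the weighted sum in (a) is $O(1/M)$, so (a) holds for large $M$. In particular, the new summand tends to zero uniformly on the unit circle. By compactness of the $C_l$, the inequalities in (b) with $l<k$ persist for large $M$.

It remains to consider $l=k$. All estimates below are uniform in $\alpha \in C_k$. Let $b_m$ and $c_m$ be the Taylor coefficients of $e^{\alpha \cdot H^{[k-1]}}$ and $e^{\alpha \cdot G^{(k)}}$, respectively. Then $b_0=c_0=1$, and by (a) for the earlier stages, $b_m = O(\rho^m)$ for some $\rho<1$ independent of $M$. The Taylor coefficient in question is
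\begin{equation}\label{Etaylor}
\sum_{m=0}^n c_m \epsilon^m b_{(n-m)M} = \epsilon^n c_n + O(\rho^M).
\end{equation}
Next, the Fourier coefficients of $|e^{\alpha \cdot H^{[k-1]}(e^{i\theta})}|^2$ and of $|e^{\alpha \cdot G^{(k)}(\epsilon e^{i\theta})}|^2$ are, respectively,
\[
\beta_m = \sum_{r \geq 0} b_r b_{r+|m|}, \qquad \gamma_m = \sum_{r \geq 0} c_r c_{r+|m|} \epsilon^{2r+|m|}, \qquad m \in \Z.
\]
Here $\beta_0 \geq 1$ and $\beta_m = O(\rho^{|m|})$. The $\gamma_m$ are uniformly bounded, and $\gamma_n = \epsilon^n (c_n + O(\epsilon^2))$. So the Fourier coefficient in question is
\begin{equation}\label{Efourier}
\sum_{m \in \Z} \gamma_m \beta_{(n-m)M} = \beta_0 \, \epsilon^n \big( c_n + O(\epsilon^2) \big) + O(\rho^M).
\end{equation}
Now $\max_{C_k} c_n<0$, and $\rho^M = o(\epsilon^n)$ because $\epsilon^n = M^{-5n}$. Hence \eqref{Etaylor} and \eqref{Efourier} are negative on $C_k$ for large $M$. Fix such an $M$, and choose $\eta_k$ by compactness. This completes the induction.

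By (a), the $H^{[k]}$ converge uniformly on the closed unit disc to a tuple $H$ of the required form. Passing to the limit in (b) gives (2). For $s \in S$, each $e^{s \cdot H^{[k]}}$ is the product of $e^{|s|z}$ and a nonnegative series with constant term $1$. So the $m$th Taylor coefficient of $f_s$ is at least $|s|^m/m!$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Each of the sets in (2)--(5) is closed and contains $0$. Each is also closed under addition. This is clear in (4), and follows from the Schur product theorem in (2) and (5). In (3), it holds because the entrywise product of two $\TN$ Hankel matrices is $\TN$ (see \cite{FJS}). So each of (2)--(5) implies (1).

Conversely, assume (1), and take $H$ from Proposition~\ref{Pmerge}. Write $f_\alpha(z) = \sum_k c_k(\alpha) z^k$. These coefficients are absolutely summable, since those of $H$ are. The series $f_j := e^{H_j}$ prove (4).

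For (5), let $\varphi_j(\theta) := |e^{H_j(e^{i\theta})}|^2$, so that $\boldsymbol{\varphi}^\alpha(\theta) = |f_\alpha(e^{i\theta})|^2$. By Proposition~\ref{Pmerge}, the Fourier coefficients of this function are all nonnegative if and only if $\alpha \in S$. By Bochner's theorem on the circle, their nonnegativity is equivalent to positive semidefiniteness of $\boldsymbol{\varphi}^\alpha(x-y)$.

Finally, define the Hankel matrices $K_j(x,y) := \exp H_j(2^{-x-y})$ for $x,y \in \Z_{\geq 0}$. Then
\[
\bK^\alpha(x,y) = \sum_{k \geq 0} c_k(\alpha) \, 2^{-kx} \, 2^{-ky}.
\]
By the Cauchy--Binet formula, the minor with rows $x_1<\cdots<x_r$ and columns $y_1<\cdots<y_r$ equals
\[
\sum_{k_1<\cdots<k_r} c_{k_1}(\alpha) \cdots c_{k_r}(\alpha) \, \det (2^{-k_ax_b})_{a,b=1}^r \, \det (2^{-k_ay_b})_{a,b=1}^r.
\]
Both generalized Vandermonde determinants are nonzero, with sign $(-1)^{r(r-1)/2}$. Hence $\bK^\alpha$ is $\TP$ for $\alpha \in S \setminus \{0\}$. Being symmetric, it is also positive semidefinite.

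If instead $\alpha \in \R^p \setminus S$, choose $k_0$ with $c_{k_0}(\alpha)<0$. For a real polynomial $P(u) = \sum_x \xi_x u^x$,
\[
\sum_{x,y} \xi_x \xi_y \bK^\alpha(x,y) = \sum_{k \geq 0} c_k(\alpha) P(2^{-k})^2.
\]
Let $P$ approximate, uniformly on $[0,1]$, a continuous function that equals $1$ at $2^{-k_0}$ and vanishes at every other $2^{-k}$. The right-hand side then tends to $c_{k_0}(\alpha)<0$. So $\bK^\alpha$ is not positive semidefinite, and it has a negative principal minor. This proves (2), (3), and the final assertion.
\end{proof}

For the corollary and for the next section, we recall a classical result of Widder \cite{Widder}, and its extension to several variables \cite{Devinatz}; see also \cite[Chapter~6]{BCR}.

\begin{theorem}\label{Twidder}
Let $\Theta$ be an open interval in $\R$, or all of $\R^p$, and let $G : \Theta \to \R$ be continuous. The kernel $G(u+v)$ is positive semidefinite on $\frac12\Theta$ if and only if $G(u) = \int e^{\alpha \cdot u} \, dm(\alpha)$ on $\Theta$ for a positive Borel measure $m$.
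\end{theorem}

We also use the standard fact that a signed measure is determined by its Laplace transform on any nonempty open set where the transform converges absolutely.

\begin{proof}[Proof of Corollary~\ref{Cjorgensen}]
The conditions are necessary by the implication $(2) \Rightarrow (1)$ of Theorem~\ref{Tmain}. Here one uses the kernel $L(u+v)$ together with Theorem~\ref{Twidder} for the first part, and the kernel $e^{-d^2}$ for the second. For the converses, apply Proposition~\ref{Pmerge} with $p=1$ and $S = \Lambda \cup \{0\}$, and write $H(z) = z + \sum_{n \geq 2} a_nz^n$.

(1) Since $1 \in S$, the function $f_1(z)/f_1(1)$ generates a probability measure on $\Z_{\geq 0}$. For $u<0$, its Laplace transform satisfies
\[
L(u)^t = f_1(1)^{-t} \sum_{k \geq 0} c_k(t) e^{ku}.
\]
By uniqueness, this is the transform of a positive measure precisely when all $c_k(t) \geq 0$, that is, when $t \in S$.

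(2) Let $\Phi_n(\theta) := \sum_{|k|<n} (n-|k|) e^{ik\theta}$, so that $\sin^2(n\theta/2) = \Phi_n(\theta) \sin^2(\theta/2)$. Then
\[
2H(1) - 2 \operatorname{Re} H(e^{i\theta}) = 4 \sin^2(\theta/2) \Big( 1 + \sum_{n \geq 2} a_n \Phi_n(\theta) \Big).
\]
The function $\Phi_n$ and its first two derivatives are bounded by $n^4$. So for small $\delta$, the right-hand side equals $D(\theta)^2$, where $D(\theta) = 2|\sin(\theta/2)| \, w(\theta)$ and $w$ is even, $2\pi$-periodic, and as close to $1$ in $C^2$ as we please.

On $[0,2\pi]$ we have $|w'(\theta)| \leq \pi \|w''\|_\infty \sin(\theta/2)$, because $w'(0)=w'(2\pi)=0$. Hence, for small $\delta$,
\[
D'' = \big( 2w'' - \tfrac12 w \big) \sin(\theta/2) + 2w' \cos(\theta/2) \leq 0 \quad \text{on } (0,2\pi).
\]
As $D$ is symmetric about $\pi$, it is concave and non-decreasing on $[0,\pi]$, where it vanishes only at $0$. Thus $d(x,y) := D(x-y)$ is a metric on the circle, being such a function of arc length. Finally,
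\[
e^{-td(x,y)^2} = e^{-2tH(1)} \, |f_t(e^{i(x-y)})|^2,
\]
and we saw above that this kernel is positive semidefinite if and only if $t \in S$.
\end{proof}

\section{Transforms of tuples with prescribed powers}

With the test kernels of Theorem~\ref{Tmain} available, we can carry out the plan of \cite{DK}. Rank-one kernels now produce mixtures of mixed powers, rather than a single one.

\begin{proof}[Proof of Theorem~\ref{Ttransform}]
Call a tuple $\bK$ as in (1) \textit{allowed} if $\bK^s$ is positive semidefinite for all $s \in T$. By the Schur product theorem and closedness, the same then holds for all $s \in S$. So (2) implies (1), since $F \circ \bK = \int_S \bK^\alpha \, dm(\alpha)$.

Now assume (1), and put $G(u) := F(e^{u_1},\dots,e^{u_p})$ for $u \in \R^p$.\medskip

\noindent \textbf{Step 1:} \textit{$F$ is a mixture of mixed powers.}

Given $u^{(1)},\dots,u^{(r)} \in \R^p$, the rank-one matrices
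\begin{equation}\label{Erankone}
R_j := \big( \exp(u^{(a)}_j + u^{(b)}_j) \big)_{a,b=1}^r, \qquad 1 \leq j \leq p,
\end{equation}
form an allowed tuple. So the kernel $G(u+v)$ is positive semidefinite. In particular, $G \geq 0$, and
\[
G(u+v) \leq \sqrt{G(2u)G(2v)} \leq \tfrac12 \big( G(2u)+G(2v) \big).
\]
Continuity follows as in \cite[Proposition~4.1]{DK}. If $u_j \leq v_j$ for all $j$, then the matrices $\begin{pmatrix} e^{v_j} & e^{u_j} \\ e^{u_j} & e^{v_j} \end{pmatrix}$ form an allowed tuple, whence $G(u) \leq G(v)$. So $G$ is locally bounded and midpoint-convex, and therefore continuous. By Theorem~\ref{Twidder}, $G(u) = \int_{\R^p} e^{\alpha \cdot u} \, dm(\alpha)$ for a positive measure $m$.\medskip

\noindent \textbf{Step 2:} \textit{The measure $m$ lives on $S$.}

Let $\alpha_0 \in \R^p \setminus S$. A finite section of the Hankel matrices in Theorem~\ref{Tmain} gives an allowed tuple $\bK$ and a real vector $\xi$ such that $Q(\alpha) := \xi^T \bK^\alpha \xi$ is negative at $\alpha_0$. Let $w_{xy} := (\log K_j(x,y))_{j=1}^p$, and define the continuous function
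\[
\widetilde{G}(u) := \sum_{x,y} \xi_x \xi_y \, G(u + w_{xy}) = \int_{\R^p} e^{\alpha \cdot u} Q(\alpha) \, dm(\alpha).
\]
The integral converges absolutely for all $u$.

With $R_j$ as in~\eqref{Erankone}, the Kronecker products $K_j \otimes R_j$ form an allowed tuple. Apply (1) to this tuple, and evaluate the resulting quadratic form at vectors $\xi \otimes \zeta$ with $\zeta \in \R^r$. This shows that the kernel $\widetilde{G}(u+v)$ is positive semidefinite. By Theorem~\ref{Twidder} and uniqueness, $Q \, dm$ is a positive measure. As $Q<0$ near $\alpha_0$, the measure $m$ vanishes near $\alpha_0$.
\end{proof}

\section{Powers of unstructured totally nonnegative matrices}

In this section we prove Theorem~\ref{Tgeneral}. Every minor of a block diagonal matrix is either zero or a product of minors of the blocks. So for finite or countable direct sums,
\begin{equation}\label{Edirect}
P_k(A_1 \oplus A_2 \oplus \cdots) = P_k(A_1) \cap P_k(A_2) \cap \cdots.
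\end{equation}
It therefore suffices to remove one interval at a time. The main point is to find a matrix whose small powers and large powers are all $\TN$, but whose intermediate powers are not.

\begin{proposition}\label{Pgap}
For all $0<u<v<\infty$, there is a finite matrix $A$ with nonnegative entries such that $P_k(A) = (0,u] \cup [v,\infty)$ for all $4 \leq k \leq \infty$.
\end{proposition}

\begin{proof}
Fix $\lambda>1$. For $0<q<1<a$, put $b := a^{1+\lambda}$ and
\[
M(q,a) := \begin{pmatrix} b & a & 1 & 1 \\ 1 & 1 & 1 & 1 \\ q^2 & q & 1 & a \\ q^4 & q^2 & 1 & b \end{pmatrix}, \qquad
\psi(a) := \frac{b-a}{a-1} = (1+\lambda) \int_0^1 \big( 1+\tau(a-1) \big)^\lambda d\tau - 1.
\]
The function $\psi$ is increasing and convex on $(1,\infty)$, with limit $\lambda$ at $1$. In particular, $\psi(a)>\lambda>q$.

Consider the minors with consecutive rows and consecutive columns. The top right $2 \times 2$ minor is zero. Each of the other $2 \times 2$ minors is one of
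\[
b-a, \qquad a-1, \qquad 1-q, \qquad q-q^2, \qquad q^4-q^5,
\]
and so is positive. The four $3 \times 3$ minors are
\[
(1-q)(a-1)(\psi(a)-q) \ \text{ (twice)}, \qquad (a-1)^2, \qquad q(1-q)^2(1-q^2),
\]
and these are positive as well. Finally, subtracting the second row from the first and the third column from the fourth, one finds
\[
\det M(q,a) = (1-q)(a-1)^2 \big[ (\psi(a)-q)^2 - (q-q^3) \big].
\]
So the determinant has the same sign as $\psi(a) - \omega(q)$, where $\omega(q) := q + \sqrt{q-q^3}$.

Suppose the determinant is positive. After lowering the $(1,4)$ entry slightly, all minors with consecutive rows and columns are positive. By Fekete's criterion \cite[Chapter~2]{Pinkus}, the perturbed matrix is $\TP$. Letting the perturbation tend to zero shows that $M(q,a)$ is $\TN$.

The function $\omega$ is strictly concave on $[0,1]$, with $\omega(0)=0$, $\omega(1)=1$ and $\omega(3/4)>1$. So it has a maximum $\omega^*>1$ at a unique point $q^* \in (0,1)$. Take $\lambda \in (1,\omega^*)$. The interval $\{ q : \omega(q)>\lambda \}$ has closure in $(0,1)$, and it shrinks to $q^*$ as $\lambda \to \omega^*$. For $\kappa>0$, the function
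\[
q \mapsto \psi(q^{-\kappa}) - \omega(q), \qquad 0<q<1,
\]
is strictly convex, and it is positive outside that interval. For small $\kappa$, it is negative at $q^*$. It then has exactly two zeros, and is negative between them and positive outside them.

Let $B := M(e^{-1},e^\kappa)$, so that $B^{\circ t} = M(q,q^{-\kappa})$ with $q = e^{-t}$. By the above, and by continuity at the two zeros, there are $0<t_1<t_2<\infty$ such that
\[
P_k(B) = (0,\infty) \setminus (t_1,t_2) \qquad \forall \, 4 \leq k \leq \infty.
\]
Choose $\lambda$ so close to $\omega^*$ that $t_2/t_1 \leq v/u$. Then $(u,v)$ is a finite union of intervals $(ct_1,ct_2)$ with $c>0$. By~\eqref{Edirect}, the direct sum of the corresponding matrices $B^{\circ (1/c)}$ is as required.
\end{proof}

We also need the fact that large powers of a finite $\TN$ matrix are $\TN$. Eventual total nonnegativity was studied by Fallat and Johnson \cite{FJ}; we include a short proof of what we use.

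\begin{lemma}\label{Leventual}
If $B = (b_{ij})$ is an $n \times n$ $\TN$ matrix, then $\det B^{\circ t} \geq 0$ for all large $t$.
\end{lemma}

\begin{proof}
First suppose that $b_{ii}>0$ and $b_{ii}b_{i+1,i+1} > b_{i,i+1}b_{i+1,i}$ for all $i$. Since $B$ is $\TN^{(2)}$, undoing an adjacent inversion of a permutation $\sigma$ does not decrease $\prod_i b_{i\sigma(i)}$. Every non-identity permutation can be reduced in this way to an adjacent transposition, whose product is strictly less than $\prod_i b_{ii}$. So the diagonal term dominates $\det B^{\circ t}$ for large $t$.

Otherwise, for some $r \in \{1,2\}$ and some $i \geq 0$, the principal submatrix on $\{i+1,\dots,i+r\}$ has rank $r-1$. By the shadow lemma of de Boor and Pinkus (see \cite{dBP} and \cite[Chapter~1]{Pinkus}), one of the following four submatrices of the $\TN$ matrix $B$ has rank $r-1$:
\begin{itemize}
\item the rows $i+1,\dots,i+r$;
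\item the columns $i+1,\dots,i+r$;
\item the block with rows $1,\dots,i+r$ and columns $i+1,\dots,n$;
\item the block with rows $i+1,\dots,n$ and columns $1,\dots,i+r$.
\end{itemize}
As $r-1 \leq 1$, this rank is unchanged by entrywise powers. In each case the submatrix is obtained by deleting $n-r$ rows and columns in total. So $B^{\circ t}$ has rank at most $n-1$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgeneral}]
Every $P_k(A)$ is closed. For every $k \geq 2$, the matrices $\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}$ and $(1)$ give $\emptyset$ and $(0,\infty)$. Part (1) follows, since positive powers do not change the sign of a $2 \times 2$ minor.

Next, fix $u>0$ and put $x := 2^{-1/(2u)}$. We use a power of a test matrix from \cite{BGKP,DK}:
\begin{equation}\label{Ehalfline}
A_u := \begin{pmatrix} 1 & x & 0 \\ x & 1 & x \\ 0 & x & 1 \end{pmatrix}.
\end{equation}
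It is $\TN^{(2)}$, and $\det A_u^{\circ t} = 1 - 2^{1-t/u}$. So $P_k(A_u) = [u,\infty)$ for all $k \geq 3$. On the other hand, powers $t \geq 1$ preserve $3 \times 3$ $\TN$ matrices \cite[Theorem~5.2]{FJS}. Hence $P_3(A)$ contains $[t,\infty)$ whenever it contains $t$. This proves (2).

Now let $k \geq 4$, and let $A$ be finite. Each minor of $A^{\circ t}$ is a finite linear combination of real exponentials in $t$, so it vanishes identically or has finitely many zeros. Hence $P_k(A)$ has finitely many components. If $t_0 \in P_k(A)$, apply Lemma~\ref{Leventual} to each square submatrix of $A^{\circ t_0}$ of size at most $k$. This shows that $P_k(A)$ contains a half-line.

Conversely, the complement of an unbounded closed set with finitely many components is a finite union of intervals $(u,v)$ with $0 \leq u<v<\infty$. Each of these can be removed using Proposition~\ref{Pgap} if $u>0$, or the matrix $A_v$ from~\eqref{Ehalfline} if $u=0$. Now apply~\eqref{Edirect}.

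Finally, the complement of an arbitrary closed set is a countable union of intervals $(u,v)$ with $0<u<v<\infty$. Proposition~\ref{Pgap} and~\eqref{Edirect} then provide the required, possibly infinite, matrix.
\end{proof}

\end{document}
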